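\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mE}{\mathbb{E}}
\DeclareMathOperator{\rad}{rad}

\title{\bf Small dense subgraphs from the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\geq 2$ be an integer. Answering a question of Verstra\"ete, Jiang and Newman showed that an $n$-vertex graph with $Cn^{2-\frac2d+\frac1r}$ edges has a subgraph of order $O_d(r)$, radius at most $r+1$ and average degree at least $d$, and that for even $d$ one can ask for minimum degree at least $d$. We give a short, self-contained proof of their theorem, including its explicit bounds on order and radius. Both parities reduce to the breadth-first search behind the Moore bound: the even case by a greedy coloring, and the odd case by a random choice of at most $2d-4$ vertices. The proof allows $C=8d$ for all $r$ and $n$.
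\end{abstract}

\section{Introduction}

For a graph $H$, we write $n(H)$, $e(H)$, $d(H)$, $\delta(H)$ and $\rad(H)$ for its order, number of edges, average degree, minimum degree and radius. All graphs are simple and have at least one vertex. The Tur\'an number $ex(n,\cF)$ is the largest possible $e(G)$ when $G$ has order $n$ and has no subgraph in the family $\cF$. We consider the families
$$\cF_{d,m}=\{H: d(H)\geq d,\ n(H)\leq m\},\qquad \cG_{d,m}=\{H: \delta(H)\geq d,\ n(H)\leq m\}.$$
For $d=2$, forbidding either family amounts to forbidding short cycles. For every real $d\geq 2$, random graphs give $ex(n,\cF_{d,m})=\Omega(n^{2-2/d})$ (see \cite{FS}). Verstra\"ete asked whether this exponent is correct in the limit.

\begin{question}[Verstra\"ete, see \cite{JN}]\label{question}
For fixed $d\geq 2$, is $ex(n,\cF_{d,m})=O(n^{2-\frac2d+\epsilon_d(m)})$ for some $\epsilon_d(m)$ that tends to $0$ as $m\to\infty$?
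\end{question}

Jiang and Newman settled the integer case through the following result.

\begin{theorem}[{\cite[Theorems 4.6 and 5.9]{JN}}]\label{JN}
For positive integers $r,t$ there is a constant $C$ such that the following hold for every graph $G$ of sufficiently large order $n$.
\begin{enumerate}
\item If $r,t\geq 2$ and $e(G)\geq Cn^{2-\frac1t+\frac1r}$, then some subgraph $G^*$ has $\delta(G^*)\geq 2t$, $\rad(G^*)\leq r$ and $n(G^*)<rt^2+rt$.
\item If $e(G)\geq Cn^{2-\frac{2}{2t+1}+\frac1r}$, then some subgraph $G^*$ has $d(G^*)\geq 2t+1$, $\rad(G^*)\leq r+1$ and $n(G^*)\leq r(4t^2+2t)$.
\end{enumerate}
\end{theorem}

Later work has gone further in several directions. By counting homomorphisms, Janzer \cite{J1,J2} showed that $n^{2-2/d+\epsilon}$ edges force a $d$-regular subgraph of bounded order when $d$ is even or $d=3$. Hunter, Janzer, Janzer and Sudakov \cite{HJJS} combined homomorphism counts with sunflowers to obtain minimum degree $d$ for odd $d\geq 5$. Janzer, Sudakov and Tomon \cite{JST} answered Question \ref{question} for all real $d>2$ by gluing copies of a large balanced tree. Theirs is the simplest earlier route to Question \ref{question} that we know. However, it does not give the minimum degree in Theorem \ref{JN}, and its choice of parameters leads to an order quadratic in $r$.

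We prove all of Theorem \ref{JN} from first principles, with $C=16t$ and no restriction on $n$; see Theorems \ref{even} and \ref{odd}. The goodness hierarchy, random partitions, Chernoff bounds and supersaturation of cube-like graphs in \cite{JN} are not needed. Neither are regularization, homomorphism inequalities, or the construction and counting of large balanced trees.

Our argument also treats $d=3$ like any other odd value. This case is not covered by the argument in the February 2015 version of \cite{JN}, whose numbering we follow. For $t=1$, Lemma 5.6 there would give a $C_4$ in every $K_{2,q}$-free bipartite graph with $12qn^{4/3}$ edges, which fails for incidence graphs of large projective planes.

\section{Overview}

In both cases we build an auxiliary graph $H$ of large average degree, find a small subgraph $F$ of $H$ by breadth-first search, and read off $G^*$ from $F$.

For $d=2t$, the natural auxiliary graph has the $t$-sets of $G$ as vertices and the copies of $K_{t,t}$ as edges. A cycle in it need not give minimum degree $2t$, because the two neighbors of a set may overlap. We remove this obstacle in advance. We color the neighbors of each $t$-set so that sets of equal color are disjoint, and split the $t$-set into one vertex per color. After this, any two neighbors of a vertex are disjoint, and the average degree is still large.

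For $d=2t+1$, the graph $H$ is a subgraph of $G$. Each of its vertices is tied to a fixed set of at most $4t-2$ roots by a double star, which brings two vertices and $2t$ edges. One more edge per double star gives average degree $2t+1$. So $F$ only needs as many edges as vertices, plus a constant surplus to pay for the roots.

Several ingredients are borrowed. The unsplit graph of $t$-sets, the search for a $t$-set reached in many ways, the selection of $t+1$ sets with large union, and the exclusion of $K_{t+1,q}$ all come from \cite{JN}. Counting the edges in a union of rooted trees one tree at a time is due to Bukh and Conlon \cite{BC}, and was applied to this problem in \cite{JST}. Fixing a few vertices and working near them is in the spirit of the Erd\H{o}s--Simonovits reduction \cite{ES} and of dependent random choice \cite{FoS}. Our contribution is the two constructions of $H$.

\section{Labeled expansion}

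Repeatedly deleting vertices of degree less than $e(G)/n(G)$ from a graph $G$ leaves a subgraph of minimum degree at least $e(G)/n(G)$. Hence, if $e(G)\geq Cn^{1+\gamma}$ with $\gamma>0$, we may pass to a subgraph, again call its order $n$, and assume that $\delta(G)\geq Cn^{\gamma}$.

The next lemma is the usual proof of the Moore bound, except that it counts labels in place of vertices.

\begin{lemma}\label{moore}
Let $c,k,N$ be positive integers. Let $H$ be a graph with $e(H)\geq 2cN^{1/k}n(H)$, whose vertices are labeled using at most $N$ labels. Then $H$ contains a tree $T$ of radius at most $k-1$ and $c$ distinct edges $x_iy_i$, with $x_i\in V(T)$ and $y_i\notin V(T)$, such that all the $y_i$ have the same label.
\end{lemma}

\begin{proof}
Suppose not. Put $K=N^{1/k}\geq 1$. We may assume that $\delta(H)\geq 2cK$. Run a breadth-first search from any vertex, with levels $L_0,L_1,\dots$, and let $T_j$ be the search tree on $L_0\cup\dots\cup L_j$.

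Let $j<k$ and $L_j\neq\emptyset$. Each $y\in L_j$ has fewer than $c$ neighbors in $V(T_j)$: this is clear if $j=0$, and for $j\geq1$ we could otherwise take $T=T_j-y$. So at least $cK|L_j|$ edges go from $L_j$ to $L_{j+1}$. Fewer than $c$ of them end at any one label, or we could take $T=T_j$. Thus $L_{j+1}$ has more than $K|L_j|$ different labels, and at least as many vertices. By induction, $L_k$ has more than $K^k=N$ labels, a contradiction.
\end{proof}

\begin{remark}\label{trim}
Select any $s\geq 2$ of the edges $x_iy_i$. Let $T'$ be the smallest subtree of $T$ containing their ends $x_i$, and let $F$ be the union of $T'$ and the selected edges. Then
$$n(T')\leq s(k-1)+1,\qquad \rad(F)\leq k,\qquad d_F(x)\geq 2\ \text{ for all } x\in V(T').$$
Indeed, $T'$ lies in the union of $s$ paths of length at most $k-1$ from a center of $T$. The vertex of $T'$ nearest to that center is within distance $k-1$ of all of $T'$. Finally, every leaf of $T'$ lies on a selected edge, and if $T'$ is a single vertex then it lies on all $s$ of them.
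\end{remark}

\section{Even case}

For $S\subseteq V(G)$, let $N^*(S)$ be the set of vertices adjacent to all of $S$, and let $d^*(S)=|N^*(S)|$.

\begin{lemma}\label{split}
Let $r,t$ be positive integers and $G$ an $n$-vertex graph with $\delta(G)\geq 16tn^{1-\frac1t+\frac1r}$. There is a graph $H$ with $e(H)\geq 4^tn^{t/r}n(H)$, whose vertices are labeled by $t$-subsets of $V(G)$, such that
\begin{enumerate}
\item[(a)] the labels of adjacent vertices are completely joined in $G$;
\item[(b)] no two edges have the same pair of labels;
\item[(c)] distinct neighbors of a vertex have disjoint labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the nondecreasing function $g$ by $g(0)=0$ and $g(x)=t\binom{x-1}{t-1}$ for integers $x\geq 1$. Note that $xg(x)=t^2\binom xt$. Given a $t$-set $S$, each $t$-subset of $N^*(S)$ meets at most $g(d^*(S))$ such subsets, itself included. So we can greedily color these subsets with $1,\dots,g(d^*(S))$ so that distinct sets of equal color are disjoint. Call this coloring $\chi_S$.

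The vertices of $H$ are the pairs $(S,i)$ with $1\leq i\leq g(d^*(S))$, and $(S,i)$ has label $S$. For each pair $\{S,S'\}$ of completely joined $t$-sets, put one edge between $(S,\chi_S(S'))$ and $(S',\chi_{S'}(S))$. Then (a)--(c) hold by construction.

The average of $d^*(S)$ over all $t$-sets is
$$D^*=\binom nt^{-1}\sum_{v\in V(G)}\binom{d_G(v)}{t}\geq n^{1-t}\left(\frac{\delta(G)}{t}\right)^t\geq 16^tn^{t/r}.$$
In particular $D^*\geq t$, so $H$ has a vertex. Since $g$ is nondecreasing, Chebyshev's sum inequality gives
$$2t^2e(H)=t^2\sum_S\binom{d^*(S)}{t}=\sum_S d^*(S)\,g(d^*(S))\geq D^*\sum_S g(d^*(S))=D^*n(H).$$
The bound on $e(H)$ follows from $2t^2\leq 4^t$.
\end{proof}

\begin{theorem}[\textbf{Even degree}]\label{even}
Let $r,t$ be positive integers. Every $n$-vertex graph $G$ with $e(G)\geq 16tn^{2-\frac1t+\frac1r}$ has a subgraph $G^*$ with
$$\delta(G^*)\geq 2t,\qquad \rad(G^*)\leq r,\qquad n(G^*)\leq t(t+1)(r-1)+2t.$$
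In particular, $n(G^*)<rt^2+rt$ when $t\geq 2$.
\end{theorem}

\begin{proof}
As $e(G)<n^2$, we have $r\geq 2$. We may assume that $\delta(G)\geq 16tn^{1-\frac1t+\frac1r}$. Take $H$ from Lemma \ref{split}, and apply Lemma \ref{moore} with $N=n^t$, $k=r$ and $c=\binom{2t}{t}\leq 4^t/2$. Let $Y$ be the common label of the $y_i$.

By (b), the labels of the $x_i$ are $\binom{2t}{t}$ distinct $t$-sets, so they cover at least $2t$ vertices. Start with one of them, and keep adding one that contains a new vertex until at least $2t$ vertices are covered. This selects $s$ of the edges $x_iy_i$, where $2\leq s\leq t+1$. Form $T'$ and $F$ as in Remark \ref{trim}, and let $G^*$ be the subgraph of $G$ induced by the union of the labels in $F$.

Each vertex of $T'$ has two neighbors in $F$, so by (a) and (c) its label is completely joined to two disjoint $t$-sets in $G^*$. The only other label in $F$ is $Y$, which is completely joined to at least $2t$ vertices of $G^*$ by our selection. Hence $\delta(G^*)\geq 2t$. Also,
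$$n(G^*)\leq t\,(n(T')+1)\leq t(t+1)(r-1)+2t.$$
Finally, let $X$ be the label of a center of $F$, and let $v\in X$. By (a), in $G^*$ the vertex $v$ is within distance $\rad(F)\leq r$ of every vertex outside $X$, and within distance $2\leq r$ of every vertex of $X$.
\end{proof}

This answers Question \ref{question} for even $d$. For $d\geq 4$ we recover the exponent stated in \cite{JN}.

\begin{proposition}
For integers $t,m\geq 2$, $ex(n,\cG_{2t,m})=O(n^{2-\frac1t+\frac{2t^2}{m}})$.
\end{proposition}

\begin{proof}
Put $x=m/(2t^2)$. If $x\leq 2$, the exponent is at least $2$. Otherwise use Theorem \ref{even} with $r=\lceil x\rceil$, noting that $t(t+1)x+2t\leq 2t^2x=m$.
\end{proof}

\section{Odd case}

Throughout this section $r,t$ are positive integers, $d=2t+1$, and $q=(t+1)(2t+1)\leq 6t^2$. This value of $q$ gives $K_{t+1,q}$ average degree exactly $d$.

\begin{definition}
A \emph{double star at $u$} consists of distinct vertices $u,w,a_1,\dots,a_{t-1},b_1,\dots,b_t$ of $G$ and the $2t$ edges $uw$, $ua_i$, $wb_j$ of $G$. The $a_i$ and $b_j$ are its \emph{roots}, and $(a_1,\dots,a_{t-1},b_1,\dots,b_t)$ is its \emph{root list}.
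\end{definition}

\begin{lemma}\label{roots}
Let $G$ be a $K_{t+1,q}$-free $n$-vertex graph with $\delta(G)\geq D=16tn^{1-\frac2d+\frac1r}$. There are sets $U,Z\subseteq V(G)$, with $U\neq\emptyset$ and $|Z|\leq 4t-2$, such that $e(G[U])\geq 12t^2n^{d/r}|U|$ and at every $u\in U$ there is a double star $B_u$ of $G$ with all its roots in $Z$.
\end{lemma}

\begin{proof}
Choosing vertices one at a time gives at least $(D-2t)^{2t}\geq (D/2)^{2t}$ double stars at each vertex $u$, counted with their roots in order. Fewer than $q$ of them share a root list, because $w$ is a common neighbor of $u,b_1,\dots,b_t$. So we can fix a set $\cR(u)$ of exactly $M=\lceil (D/2)^{2t}/q\rceil$ root lists of double stars at $u$. Put $p=M/n^{2t-1}$.

Pick $R_1,R_2\in V(G)^{2t-1}$ independently and uniformly. Let $Z$ be the set of their entries, and let $U$ be the set of $u$ for which $\cR(u)$ contains $R_1$ or $R_2$. Then $\mE|U|\leq 2pn$. An edge $uv$ lies in $G[U]$ whenever $R_1\in\cR(u)$ and $R_2\in \cR(v)$, so
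$$\mE\, e(G[U])\geq p^2\cdot\frac{nD}{2}\geq \frac{pD}{4}\,\mE|U|.$$
Outcomes with $U=\emptyset$ contribute to neither side, so some outcome has $U\neq\emptyset$ and
\[
\frac{e(G[U])}{|U|}\geq\frac{pD}{4}\geq \frac{D^{d}}{4^{t+1}q\,n^{d-2}}=\frac{4^{3t+1}t^{2t+1}}{q}\,n^{d/r}\geq \frac{256t^4}{6t^2}\,n^{d/r}\geq 12t^2n^{d/r}.\qedhere
\]
\end{proof}

\begin{theorem}[\textbf{Odd degree}]\label{odd}
Let $k=\lceil r/d\rceil$. Every $n$-vertex graph $G$ with $e(G)\geq 16tn^{2-\frac2d+\frac1r}$ has a subgraph $G^*$ with
$$d(G^*)\geq 2t+1,\qquad \rad(G^*)\leq k+2,\qquad n(G^*)\leq (8t^2+2)k.$$
In particular, $\rad(G^*)\leq r+1$ and $n(G^*)\leq r(4t^2+1)<r(4t^2+2t)$.
\end{theorem}

\begin{proof}
As $e(G)<n^2$, we have $r\geq 2$. Hence $k\leq\lceil r/3\rceil\leq r/2$, and the last sentence follows from the rest. A copy of $K_{t+1,q}$ has radius $2$ and order $2(t+1)^2\leq 8t^2+2$, so it would serve as $G^*$. We may therefore assume that $G$ satisfies the hypotheses of Lemma \ref{roots}. Take $U$, $Z$ and the $B_u$ from that lemma, and put $c=4t^2+1$.

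Obtain $H$ from $G[U]$ by deleting every edge that lies in some $B_u$. At most $2t|U|$ edges are deleted and $12t^2-2t\geq 2c$, so $e(H)\geq 2cn^{1/k}n(H)$. Apply Lemma \ref{moore} with $N=n$, labeling each vertex by itself. Then the $y_i$ are all the same vertex. Selecting all $c$ edges in Remark \ref{trim} gives $F\subseteq H$ with
$$e(F)=n(F)+c-2,\qquad n(F)\leq c(k-1)+2,\qquad \rad(F)\leq k.$$
Let $G^*=F\cup\bigcup_{u\in V(F)}B_u$. Then $\rad(G^*)\leq k+2$ and
$$n(G^*)\leq |Z|+2n(F)\leq 2c(k-1)+4t+2\leq 2ck.$$

To bound the average degree, we build $G^*$ in steps and track the \emph{deficit} $d\cdot n(J)-2e(J)$ of the current graph $J$. Start with the edgeless graph on $Z\cap V(G^*)$, whose deficit is at most $d(4t-2)=2(c-2)$. Add the double stars $B_u$, $u\in V(F)$, one at a time. Only the two non-root vertices of $B_u$ can be new, and every edge at a new vertex is new. Thus we add two vertices and $2t$ edges, or one vertex and at least $t$ edges, or no vertex. In each case the deficit grows by at most $2$. Finally, add the edges of $F$. They are all new, by the definition of $H$, and they bring no new vertices. The deficit of $G^*$ is therefore at most
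$$2(c-2)+2n(F)-2e(F)=0,$$
that is, $d(G^*)\geq d$.
\end{proof}

This completes the proof of Theorem \ref{JN}. It also answers Question \ref{question} for odd $d$, again with the exponent stated in \cite{JN}.

\begin{proposition}
For positive integers $t,m$, $ex(n,\cF_{2t+1,m})=O(n^{2-\frac{2}{2t+1}+\frac{8t^2}{m}})$.
\end{proposition}

\begin{proof}
Put $x=m/(8t^2)$. If $x\leq 3/2$, the exponent is at least $2$. Otherwise use Theorem \ref{odd} with $r=\lceil x\rceil\leq 3x/2$, noting that $r(4t^2+1)\leq 5t^2r<m$.
\end{proof}

\section{Concluding remarks}

Because the constant $16t$ does not depend on $r$, we may take $r=\lceil\log_2 n\rceil$. It follows that for every integer $d\geq 2$, an $n$-vertex graph with at least $16d\,n^{2-2/d}$ edges has a subgraph of order $O_d(\log n)$ with average degree at least $d$, and with minimum degree at least $d$ if $d$ is even. At this density, the general theorems of \cite{JST} and \cite{HJJS}, which also cover much sparser graphs, give a power of $\log n$.

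Our argument does not recover the regular subgraphs of \cite{J1,J2} or the odd minimum degree of \cite{HJJS}. In Theorem \ref{odd}, the vertex $w$ of a double star may have degree only $t+1$ in $G^*$. We do not know whether odd minimum degree also admits a direct reduction to Lemma \ref{moore}.

\end{document}
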